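# Large Deviations for the k-Core of Sparse Random Graphs and Hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large deviations principle (LDP) is established for the size of the $k$-core of a sparse Erdős–Rényi graph, for every $k\ge3$ and every mean degree. The result also covers $r$-uniform hypergraphs with $r\ge3$ and $k\ge2$. The rate function is explicit and is read off from a concave majorant of the density-evolution map.

The proof treats the peeling algorithm as a queue whose outcome is a discontinuous function of its input, and adapts a quasi-continuity argument developed for max-weight scheduling. It also gives a closed form for the exponent of the probability that the core is empty, and the exponential asymptotics of the number of degenerate graphs with a given edge density.

## I. Introduction

The $k$-core of a hypergraph is its largest subhypergraph of minimum degree at least $k$. It is what remains after *peeling*, the repeated deletion of vertices of degree less than $k$. Peeling underlies iterative erasure decoding and many hashing schemes, and it succeeds exactly when the core is empty.

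Let $K_n$ be the number of vertices in the $k$-core of a random hypergraph with $n$ vertices and mean degree $c$. The law of large numbers and the Gaussian fluctuations of $K_n$ are well understood. We determine the exponential rates of two rare events: $\{K_n\approx\nu n\}$ for an atypical $\nu$, and $\{K_n=0\}$ above the threshold at which the core appears.

The obstacle is discontinuity. Deleting one edge from a connected $3$-regular graph destroys its entire $3$-core. In fluid terms, the half-edges waiting to be peeled form a queue, and peeling stops when the queue empties. If the fluid queue touches zero, an arbitrarily small change of input decides whether peeling stops or continues. We call this a *tie*.

Subramanian, Javidi and Kittipiyakul [1] met the same difficulty at the ties of a max-weight scheduler. Following Garcia [2], they let every limiting outcome of a tie count in the rate function. They then justified this by perturbing the most recent arrivals so as to reach a continuity point at vanishing extra cost. We carry that argument over to peeling. Here it is needed at the optimum itself: above the threshold, the cheapest input that empties the core stays in a tie for a positive fraction of the process.

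Section II discusses earlier work, and Section III formulates the problem. Section IV collects preliminaries. The main results are stated in Section V and derived in Section VI from lemmas proved in the appendices. Section VII simplifies the rate function, and Section VIII concludes.

We write $[n]=\{1,\dots,n\}$, $P_i(a)=e^{-a}a^i/i!$, and $[z^A]$ for coefficient extraction. We use $0\log0=0$. The integers $N$ and $m$ may depend on $n$, and unspecified limits are taken as $n\to\infty$.

## II. Related Work

Pittel, Spencer and Wormald [3] found the threshold and typical size of the core, and Molloy [4] treated hypergraphs. Janson and Luczak gave the half-edge exploration that we use [5] and a central limit theorem [6]. Dembo and Montanari [7] described the scaling window for hypergraphs. Coja-Oghlan, Cooley, Kang and Skubch [8] proved a local limit theorem. These results do not identify exponential rates.

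LDPs for connected components are due to O'Connell [9], Andreis, König and Patterson [10], and Bhamidi, Budhiraja, Dupuis and Wu [11]. Bordenave and Caputo [12] proved an LDP for the empirical law of neighborhoods. The core size is not a continuous function of that law, so the contraction principle does not apply. To our knowledge, no LDP for the core was known for graphs with $k\ge3$, or for hypergraphs.

The closest predictions are the cavity computations of Guggiola and Semerjian [13] for contagious sets in random regular graphs. Their slow intermediate phase suggested the shape of our optimal path. The two factors in our exact formula have also been studied. Graphs with a minimum degree were counted by Pittel and Wormald [14], and Lemma 8 is a coarse version of such a count. Bauer, Krug and Wagner [15] studied the enumeration and generation of labeled degenerate graphs.

## III. Problem Formulation

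Fix integers $r,k\ge2$ with $(r,k)\ne(2,2)$. Put $\ell=r-1$ and $d=k-1$, so that $\ell d\ge2$. For $c>0$, include each $r$-subset of $[n]$ as an edge independently with probability
$$p=p(c)=c\,\ell!/n^{\ell}.$$
The case $r=2$ is the graph $G(n,c/n)$.

Call the vertices of $[N]$ *protected*. A hypergraph on $[n]$ is *peelable onto* $[N]$ if all its edges can be deleted by repeating the following move: choose an unprotected vertex of current degree between $1$ and $d$, and delete one of its edges. The order of the moves is immaterial. Peelability is preserved when edges are removed, and it forces at most $d(n-N)$ edges.

Let $X(n,N,m)$ count the $r$-uniform hypergraphs with $m$ edges that are peelable onto $[N]$. In particular, $X(n,0,m)$ counts the $d$-degenerate ones.

The core has vertex set $[N]$ exactly when the edges inside $[N]$ give minimum degree at least $k$ and the other edges are peelable onto $[N]$. With $q=p/(1-p)$, this gives
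$$\Pr(K_n=N)=\binom nN(1-p)^{\binom nr}\,C(n,N)\sum_m q^mX(n,N,m). \tag{1}$$
Here $C(n,N)$ is the sum of $q^{\#\text{edges}}$ over hypergraphs on $[N]$ of minimum degree at least $k$.

For $s\ge0$, define
$$a(s)=cs^\ell,\qquad G(s)=\sum_{i\ge d}P_i(a(s)),\qquad G_+(s)=\sum_{i\ge k}P_i(a(s)).$$
The function $G$ is the density-evolution map. The core threshold $c^*$ of [3], [4] is the largest $c$ for which $G(s)\le s$ on $[0,1]$. We will use
$$G'(s)=a'(s)P_{d-1}(a(s))=\frac{\ell d}{s}P_d(a(s))=\text{const}\cdot s^{\ell d-1}e^{-cs^\ell}. \tag{2}$$

## IV. Background and Preliminaries

### A. Contraction at a Discontinuity

Garcia's principle [2] transfers an LDP through a discontinuous map $F$. Apart from a compactness condition, it requires that each cluster value of $F$ at an input of finite cost be approached along continuity points whose costs converge. The rate of an output is then the least cost of an input having it as a cluster value.

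Our sums carry state-dependent weights, so we prove the two bounds directly instead of quoting the theorem. Lemma 4 is the bound over all cluster values, and Lemma 5 is the approximation by continuity points.

### B. Two Counting Estimates

Let $E(z)=\sum_{i=0}^dz^i/i!$. The following is a standard consequence of Stirling's formula.

**Fact 1.** *If $M\to\infty$ and $A/M\to\theta\in(0,d)$ along integers, then*
$$M^{-1}\log[z^A]E(z)^M\to\inf_{z>0}\{\log E(z)-\theta\log z\}.$$
*The limit is continuous in $\theta$.*

A *configuration* with degrees $(D_v)$ gives each vertex $v$ a set of $D_v$ labeled half-edges and partitions all half-edges into blocks of size $r$. It determines a multi-hypergraph. Each simple hypergraph arises from exactly $\prod_vD_v!$ configurations.

**Fact 2** ([16], [17]). *For uniformly bounded degrees whose sum is divisible by $r$ and tends to infinity, the proportion of configurations that are simple is eventually bounded away from zero.*

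### C. The Concave Majorant

For $u\in[0,1)$, let $\Gamma$ be the least concave function on $[u,1]$ with $\Gamma\ge G$ and $\Gamma(1)=1$. Write $\gamma=\Gamma'$.

**Lemma 1.**

1. *$\Gamma$ is $C^1$, $\Gamma(u)=G(u)$, and $\gamma>0$. Either $\Gamma$ is affine, or it equals $G$ on an arc $[b_1,b_2]\subset(0,1)$ and is affine on each side of that arc. The case $b_1=u$ is allowed.*
2. *For each $\nu\in[0,1)$, exactly one $u\in[0,1)$ satisfies*
$$\nu=u-\frac{P_d(a(u))}{\gamma(u)}. \tag{3}$$
3. *For this $u$, the quantities $u$, $\gamma(u)$, $\gamma(1)$ and $\int_u^1\log\gamma$ are continuous in $(c,\nu)$.*

*Proof:* See Appendix A. ∎

From now on $u$ is given by (3). Set
$$\kappa=\frac{e^{-c}}{\gamma(1)},\qquad U(s)=c-a(s)+\log\frac{\gamma(1)}{\gamma(s)},\qquad \omega=-U'=a'+\frac{\gamma'}{\gamma}.$$
On the affine pieces $\omega=a'$. On the arc, (2) gives $\omega=(\ell d-1)/s$. Since $\gamma$ is nonincreasing,
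$$0<\omega\le a'\quad\text{a.e. on }(u,1). \tag{4}$$

Finally, define
$$\mu(c,\nu)=\frac1\ell\int_u^1s\,\omega(s)\,ds,\qquad Z(c,\nu)=(1-\nu)\log\frac{1-\nu}{\kappa}+\nu U(u)-\ell\mu, \tag{5}$$
and let $\phi(t)=\nu ct^\ell-\frac{c\ell}{r}t^r$. Integration by parts gives
$$\ell\mu=\frac{c\ell}r(1-u^r)+\log\gamma(1)-u\log\gamma(u)-\int_u^1\log\gamma, \tag{6}$$
$$Z=(1-\nu)\log(1-\nu)+\frac cr-\phi(u)+(u-\nu)\log\gamma(u)+\int_u^1\log\gamma. \tag{7}$$
By Lemma 1, both are continuous in $(c,\nu)$.

## V. Overview of the Results

**Theorem 1.** *For every $c>0$, the sequence $K_n/n$ satisfies an LDP on $[0,1]$ with speed $n$ and continuous rate function*
$$I(\nu)=\phi(u)-\sup_{t>0}\Big\{\phi(t)+\nu\log\frac{G_+(t)}{\nu}\Big\}-(u-\nu)\log\gamma(u)-\int_u^1\log\gamma(s)\,ds. \tag{8}$$
*For $\nu=1$, take $u=1$ and omit the last two terms. Moreover,*
$$n^{-1}\log\Pr(K_n=N)\to-I(\nu)$$
*whenever $N/n\to\nu\in(0,1]$, and also for $N\equiv0$ with $\nu=0$.*

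**Theorem 2.** *For $\nu\in[0,1)$, the map $c\mapsto\mu(c,\nu)$ is an increasing homeomorphism from $(0,\infty)$ onto $(0,d(1-\nu))$. If $N/n\to\nu$ and $m/n\to\mu(c,\nu)$, then*
$$X(n,N,m)=p(c)^{-m}\exp\{nZ(c,\nu)+o(n)\}.$$

Taking $N=0$ in Theorem 2 counts the $d$-degenerate hypergraphs at every edge density in $(0,d)$. Dividing by the number of all hypergraphs with $m$ edges gives the exponent of an empty core in the model with a fixed number of edges.

## VI. Analysis: LDP for the Core

### A. Peeling as a Queue

Let $Y(n,N,m)$ be the total weight of the peelable configurations with $m$ blocks, where a configuration has weight $1/\prod_vD_v!$.

We encode peeling backwards in time by a walk $(V,A)$ started at $(N,0)$. Here $V$ counts the vertices that are protected or have degree above $d$. The queue length $\lfloor A\rfloor$ counts the half-edges at all other vertices. The walk has three types of step, with weights evaluated at the state before the step.

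| Type | Change in $V$ | Change in $A$ | Weight |
|---|---|---|---|
| 1 | $0$ | $1/\ell$ | $V$ |
| 2 | $1$ | $1/\ell-d$ | $(n-V)/d!$ |
| 3 | $0$ | $1/\ell+1$ | $\lfloor A\rfloor+1$ |

A word in $\{1,2,3\}$ is *admissible* if type 2 is used only when $A\ge d$ and $V<n$.

**Lemma 2.** *We have $X\le Y$ and $\sum_mp^mY(n,N,m)\le O(1)\sum_mp^mX(n,N,m)$. With $j=\ell m$,*
$$p^mY(n,N,m)=\frac{c^m}{n^j}\sum_{\substack{\text{admissible words}\\ \text{of length }j}}\Big(\prod\text{step weights}\Big)\,[z^{A_j}]E(z)^{n-V_j}. \tag{9}$$

*Proof:* See Appendix B. ∎

The majorant defines a fluid trajectory of this walk. For $s\in[u,1]$, put
$$w=\frac{P_d(a)}{\gamma}=\kappa e^U\frac{a^d}{d!},\qquad \beta=\frac{\Gamma-G}{\gamma},\qquad v=s-w-\beta,\qquad \alpha=a\beta. \tag{10}$$

**Lemma 3.** *Almost everywhere on $(u,1)$,*
$$v'=w\omega,\qquad \alpha'=(s/\ell-dw+\beta)\,\omega,\qquad \beta a'=\beta\omega.$$
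*At the endpoints, $v(u)=\nu$, $\alpha(u)=0$, $1-v(1)=\kappa E(c)$ and $\alpha(1)=\kappa cE'(c)$.*

*Proof:* See Appendix C. ∎

The fluid queue $\alpha$ vanishes on the whole arc $[b_1,b_2]$. This is the tie described in the introduction.

### B. The Upper Bound

Let $\tilde E$ be a polynomial of degree $d$ with positive coefficients. Define $\tilde Y$ by (9), with $\tilde E$ in place of $E$.

**Lemma 4.** *If $N/n\to\nu\in[0,1)$ and $m/n\to y<\infty$, then*
$$\limsup\frac1n\log(p^m\tilde Y)\le Z+\ell\Big(y\log\frac y\mu-y+\mu\Big)+(1-\nu)\log\Big(1+\frac{\kappa(\tilde E(c)-E(c))}{1-\nu}\Big).$$

*Proof:* See Appendix C. We construct a supersolution from $U$. The argument uses only $A\ge0$, so it covers every resolution of every tie. ∎

### C. The Lower Bound at a Tie

A *fluid input* is a measurable map $x=(x_1,x_2,x_3)$ from an interval $[0,\sigma]$ to the probability simplex. Its path is
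$$\bar v(\tau)=\nu+\int_0^\tau x_2,\qquad \bar\alpha(\tau)=\int_0^\tau(1/\ell-dx_2+x_3).$$
We call $x$ *feasible* if $\bar\alpha\ge0$ throughout and $0<\bar\alpha(\sigma)<d(1-\bar v(\sigma))$. Ties are allowed. The value of a feasible input is
$$\begin{aligned}J(x)={}&\int_0^\sigma\Big[\frac{\log c}\ell+x_1\log\frac{\bar v}{x_1}+x_2\log\frac{1-\bar v}{d!\,x_2}+x_3\log\frac{\bar\alpha}{x_3}\Big]d\tau\\&+\inf_{z>0}\big\{(1-\bar v(\sigma))\log E(z)-\bar\alpha(\sigma)\log z\big\}.\end{aligned}$$

**Lemma 5.** *If $x$ is feasible, $N/n\to\nu$ and $\ell m/n\to\sigma$, then $\liminf n^{-1}\log(p^mY)\ge J(x)$.*

*Proof:* See Appendix D. As in [1], we alter only the most recent part of the input. This moves the entire path off the discontinuity at vanishing cost. ∎

**Lemma 6.** *There is a feasible input with $\sigma=\ell\mu(c,\nu)$ and $J(x)=Z(c,\nu)$.*

*Proof:* See Appendix D. The input is the one whose path is (10). ∎

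Lemmas 4–6 show that
$$n^{-1}\log(p^mY)\to Z(c,\nu)\qquad\text{if }N/n\to\nu\text{ and }m/n\to\mu(c,\nu). \tag{11}$$

### D. The Number of Edges and the Weight of the Core

The bound in Lemma 4 is convex in $y$, so it does not by itself locate the dominant number of edges. The next lemma does.

**Lemma 7.** *Fix $\nu\in[0,1)$. The map $\mu(\cdot,\nu)$ is an increasing homeomorphism onto $(0,d(1-\nu))$. If $N/n\to\nu$ and $m/n\to y\le d$, then*
$$\limsup n^{-1}\log(p^mY)\le Z(c,\nu),$$
*with strict inequality unless $y=\mu(c,\nu)$.*

**Lemma 8.** *The function $\mathcal C(\nu)=\sup_{t>0}\{\phi(t)+\nu\log G_+(t)\}$ is continuous on $[0,1]$, with $\mathcal C(0)=0$. If $N/n\to\nu$, then*
$$\limsup n^{-1}\log C(n,N)\le\mathcal C(\nu).$$
*If $\nu>0$ or $N\equiv0$, the limit exists and equals $\mathcal C(\nu)$.*

*Proof:* Both lemmas are proved in Appendix E. ∎

### E. Proofs of the Theorems

*Proof of Theorem 1:* Only $m\le dn$ contributes to (1). Hence Lemmas 2 and 7, together with (11), give
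$$\frac1n\log\sum_mp^mX(n,N,m)\to Z(c,\nu)\qquad\text{if }N/n\to\nu<1. \tag{12}$$
For every $N$, this sum lies between $1$ and $\sum_{m\le d(n-N)}(cn/r)^m/m!$. Thus (12) also holds for $\nu=1$ with $Z(c,1)=0$, and $Z(c,\cdot)$ is continuous at $1$.

Replacing $p$ by $q$ changes the sum by a bounded factor, and $(1-p)^{\binom nr}=e^{-cn/r+o(n)}$. By (1) and Lemma 8, the local exponent is
$$\frac cr+\nu\log\nu+(1-\nu)\log(1-\nu)-\mathcal C(\nu)-Z(c,\nu).$$
This is continuous in $\nu$ and equals (8) by (7). The upper estimate holds along every sequence with $N/n\to\nu$, and the lower estimate holds for $N=\lfloor\nu n\rfloor$. Since $K_n$ takes at most $n+1$ values, the LDP follows. ∎

*Proof of Theorem 2:* Lemma 7 gives the homeomorphism. The upper estimate follows from $X\le Y$ and (11).

For the lower estimate, take $\lambda>c$. By (12) and the strict inequality in Lemma 7, there is a sequence $m^*$ with $m^*/n\to\mu(\lambda,\nu)$ and
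$$p(\lambda)^{m^*}X(n,N,m^*)=e^{nZ(\lambda,\nu)+o(n)}.$$
Eventually $\Delta=m^*-m>0$. Deleting edges preserves peelability, so
$$X(n,N,m^*)\le X(n,N,m)\binom nr^{\Delta}\Big/\Delta!.$$
It follows that
$$p(c)^mX(n,N,m)\ge(c/\lambda)^{m^*}\frac{\Delta!}{(cn/r)^\Delta}\,e^{nZ(\lambda,\nu)+o(n)}.$$
Let $n\to\infty$ and then $\lambda\downarrow c$, using the continuity of $\mu$ and $Z$. ∎

## VII. Simplified Rate Functions

### A. The Empty Core

**Corollary 1.** *Let $\Gamma$ be the least concave majorant of $G$ on $[0,1]$ with $\Gamma(1)=1$. Then*
$$\lim\frac1n\log\Pr(K_n=0)=\int_0^1\log\Gamma'(s)\,ds.$$
*This vanishes for $c\le c^*$. For $c>c^*$, the endpoints of the arc satisfy $G(b_1)=b_1G'(b_1)$ and $1-G(b_2)=(1-b_2)G'(b_2)$, and*
$$I(0)=-\log G'(b_2)+(\ell d-1)(b_2-b_1)-\frac{c\ell}r\,(b_2^r-b_1^r). \tag{13}$$

*Proof:* When $\nu=0$ we have $u=0$, so (8) reduces to the integral. The majorant is the diagonal exactly when $c\le c^*$. Otherwise it is tangent to $G$ at both ends of an arc. Integrating by parts and using (2) gives (13). ∎

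### B. Nonempty Cores

The derivative of the expression maximized in (8) is $a'(t)\,[\nu G(t)/G_+(t)-t]$. The ratio $G/G_+$ is decreasing. For $\nu>0$, the maximizer is therefore the unique positive root of $tG_+(t)=\nu G(t)$.

Equation (3) simplifies in two cases.

- If $\Gamma$ is affine, its slope is $\gamma=(1-G(u))/(1-u)$. The last two terms of (8) combine to $-(1-\nu)\log\gamma$.
- If $b_1=u$, then $u=\nu\ell d/(\ell d-1)$, by (2).

For example, let $c>c^*$ and let $u$ be the largest fixed point of $G$. Then $\gamma=1$, $\nu=G_+(u)$ and $t=u$. Thus $I$ vanishes at the typical core size, as it should.

### C. Numerical Examples

For the $3$-core of $G(n,c/n)$, let $\xi\approx1.7933$ be the positive root of $e^\xi=1+\xi+\xi^2$. Let $\zeta=\frac12\big(c-1+\sqrt{(c-1)^2-4}\big)$. For $c>c^*\approx3.351$, formula (13) becomes
$$I(0)=\zeta-\log(c\zeta)-\frac{(\zeta-\xi)(\zeta+\xi-2)}{2c}.$$
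This is about $0.0207$ at $c=4$ and $0.1222$ at $c=5$.

The following consistency check is not used in any proof. For graphs near the threshold, (13) behaves like $(c-c^*)^2/(2\varsigma)$, where $\varsigma=c^{*2}(1-b_1)/b_1$ is evaluated at $c^*$. Removing the fluctuation of the edge count predicts the variance $(\varsigma-2c^*)/4$ for the scaled number of edges at which the core appears. This gives $0.763$ for $k=3$ and $0.885$ for $k=4$, in agreement with [6].

## VIII. Concluding Remarks

We have proved an LDP with an explicit rate function for the $k$-core of sparse random graphs and hypergraphs, and we have counted degenerate hypergraphs to exponential order. The lower bound rests on the fact that ties in the peeling queue can be broken at vanishing cost. The concave majorant determines where the optimal input is in a tie.

Our explicit solution uses the Poisson degree structure. Prescribed degree sequences, which arise for low-density parity-check codes, are not treated here. Neither are the subexponential corrections.

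## Appendix A: Proof of Lemma 1

By (2), $G$ is strictly convex and then strictly concave on $(0,\infty)$, and $G(1)<1$. The majorant agrees with $G$ at $u$ and is affine on each component of $\{\Gamma>G\}$. At an interior contact point it is tangent to $G$, and that point lies in the concave range of $G$. The contact points in that range form an interval, because a chord joining two of them lies below $G$. This gives the stated shape.

Write $\gamma_0(u)$ for the initial slope $\gamma(u)$ of the majorant on $[u,1]$. The two extreme slopes are
$$\gamma(1)=\min_{u\le s<1}\frac{1-G(s)}{1-s}>0,\qquad \gamma_0(u)=\max\Big\{\frac{1-G(u)}{1-u},\ \max_{u\le s\le1}\frac{G(s)-G(u)}{s-u}\Big\}.$$
The last quotient means $G'(u)$ when $s=u$. Both slopes are continuous in $(c,u)$. Also, $\gamma_0$ is locally Lipschitz in $u$ and satisfies $\gamma_0\ge G'$.

Let $f(u)$ be the right side of (3). It is locally Lipschitz, and we claim that $f'>0$ almost everywhere.

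On the set $\{\gamma_0=G'\}$, (2) gives $f(u)=u(1-1/(\ell d))$. Hence $f'>0$ at almost every point of this set.

Where $\gamma_0>G'$, the maximum is attained by a chord ending at some $s>u$. Keeping that endpoint fixed shows that $\gamma_0'=(\gamma_0-G')/(s-u)>0$ at points of differentiability. Since $(P_d\circ a)'=G'-a'P_d(a)\le G'$, we obtain $f'\ge1-G'/\gamma_0>0$.

Now $f(0)=0$, and $f(1-)=1$ because $\gamma_0(u)\to\infty$ as $u\uparrow1$. This proves part 2. Strict monotonicity and joint continuity show that $u$ is continuous in $(c,\nu)$.

The majorant is a maximum over chords, so it varies continuously with $(c,u)$. By concavity and differentiability, so does its slope at each interior point. That slope lies between $\gamma(1)$ and $\gamma(u)$, and dominated convergence completes part 3. ∎

## Appendix B: Proof of Lemma 2

**Comparison with simple hypergraphs.** Consider a multi-hypergraph in which the multiset $e$ occurs $m_e$ times, and let $e_v$ be the multiplicity of $v$ in $e$. Its configurations have total weight
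$$\prod_e\frac1{m_e!}\Big(\prod_ve_v!\Big)^{-m_e}.$$
A simple hypergraph has weight one, so $X\le Y$.

Conversely, discard the edges with repeated vertices and merge duplicate edges. This preserves peelability. Including a factor $p$ per edge, the preimages of a simple hypergraph with $m\le dn$ edges have total weight at most
$$(e^p-1)^m\exp\{O(pn^{r-1})\}=O(p^m).$$

**The word formula.** Call an unprotected vertex *light* if it has at most $d$ remaining half-edges, and *heavy* otherwise. Explore a configuration as follows. Remove the lexicographically first half-edge at a light vertex, called the *tail*. Then remove the other $\ell$ half-edges of its block, called *heads*, one at a time in any order. Repeat.

This removes every half-edge exactly when the configuration is peelable. Each peelable configuration has $\ell!^m$ such histories.

Give each head removal a type:

1. Its vertex is protected, or is still heavy afterwards.
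2. Its vertex changes from heavy to light.
3. Its vertex was already light.

Number the head removals backwards from the end, and attach each tail to the first head of its block. Tails then occur at the indices divisible by $\ell$.

Undoing a head of type 1, 2 or 3 changes the number of light half-edges by $0$, $-d$ or $+1$, respectively. Undoing a tail adds one. So this number is $\lfloor A_i\rfloor$ for the walk in the table. Admissibility says exactly that it never becomes negative and that $V_i\le n$.

We now count histories with a given word. Going backwards, a type 1 head can belong to any of $V$ vertices. A type 2 head introduces one of the $n-V$ other vertices.

An initially heavy vertex of degree $D$ loses $D-d$ heads before becoming light. These can be labeled in $D!/d!$ ways, leaving weight $1/d!$ after division by $D!$. A protected vertex similarly leaves weight one. In forward time, a type 3 head is chosen among $\lfloor A\rfloor+1$ light half-edges, and tails involve no choice.

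The remaining $n-V_j$ vertices are initially light and have total degree $A_j$. Their weight is $[z^{A_j}]E(z)^{n-V_j}$. Conversely, every admissible word with these choices determines a history. Dividing by $\ell!^m$ and multiplying by $p^m$ gives (9). ∎

## Appendix C: Proofs of Lemmas 3 and 4

*Proof of Lemma 3:* On the affine pieces $\gamma'=0$, and on the arc $\beta=0$. Hence $\beta\gamma'=0$, which gives $\beta a'=\beta\omega$ and
$$\beta'=1-\frac{G'}\gamma,\qquad w'=\frac{G'}\gamma-w\omega.$$
Therefore $v'=1-w'-\beta'=w\omega$.

By (2), $s/\ell-dw=(s/\ell)(1-G'/\gamma)$. On an affine piece $\omega=a'=\ell a/s$, so
$$(s/\ell-dw+\beta)\,\omega=a\beta'+a'\beta=\alpha'.$$
On the arc both sides vanish.

At $s=u$, use $\Gamma(u)=G(u)$ and (3). At $s=1$, use $\beta(1)=\kappa E'(c)$ and $w(1)=\kappa c^d/d!$. ∎

*Proof of Lemma 4:* For $s\in(u,1]$, $0\le V\le n$ and $A\ge0$, define
$$F(s)=\tilde E(c)+\int_s^1e^U\frac{a^d}{d!}\,\omega,\qquad \Phi_s(V,A)=e^{VU(s)}F(s)^{n-V}a(s)^{-A-1}.$$
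Differentiation gives
$$-\partial_s\Phi_s=\Phi_s\Big[V\omega+(n-V)\frac{e^Ua^d\omega}{d!\,F}+(A+1)\frac{a'}a\Big].$$
The first two terms match steps of types 1 and 2 exactly. By (4), the third dominates a step of type 3. Thus
$$-\partial_s\Phi_s(V,A)\ge a^{1/\ell}\omega\sum_{\text{admissible steps}}(\text{weight})\,\Phi_s(\text{next state}). \tag{14}$$

Let $T_i(V,A)$ be the word sum in (9), with $\tilde E$ in place of $E$, taken over the last $i$ steps from the state $(V,A)$. Put $\mathcal E(s)=\int_s^1a^{1/\ell}\omega$. We claim that
$$\frac{\mathcal E(s)^i}{i!}\,T_i(V,A)\le c\,\Phi_s(V,A). \tag{15}$$
For $i=0$, we have $T_0\le\tilde E(c)^{n-V}c^{-A}=c\Phi_1\le c\Phi_s$. For the induction step, integrate (14) over $[s,1]$, apply (15) to each next state, and use $\mathcal E'=-a^{1/\ell}\omega$.

Since $a(t)^{1/\ell}=c^{1/\ell}t$, taking $i=j=\ell m$ gives
$$p^m\tilde Y\le\frac c{a(s)}\;\frac{j!}{\big(n\int_s^1t\,\omega(t)\,dt\big)^j}\;e^{NU(s)}F(s)^{n-N}.$$
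Let $n\to\infty$ and then $s\downarrow u$. By (10) and Lemma 3,
$$F(u)=\tilde E(c)+\frac{v(1)-\nu}\kappa=\frac{1-\nu}\kappa+\tilde E(c)-E(c).$$
Stirling's formula and (5) give the stated bound. ∎

## Appendix D: Proofs of Lemmas 5 and 6

*Proof of Lemma 5:* Fix a small $\epsilon>0$. Begin the word with $\lfloor2d\epsilon n\rfloor$ steps of type 3, followed by $\lfloor\epsilon n\rfloor$ steps of type 2. This prefix is admissible for large $n$.

Its type 3 weights have product at least $\lfloor2d\epsilon n\rfloor!$, and each type 2 weight is of order $n$. After the normalization in (9), the prefix therefore contributes at least $\exp\{-O(\epsilon\log(1/\epsilon))n\}$. The scaled state it reaches tends to $(\nu+\epsilon,\epsilon_1)$, where $d\epsilon\le\epsilon_1=O(\epsilon)$.

Continue with the input $x$ on $[0,\sigma-(2d+1)\epsilon]$. The resulting path $(\bar v+\epsilon,\bar\alpha+\epsilon_1)$ stays in a compact subset of $(0,1)\times(0,\infty)$. It has no ties, and the logarithms of the scaled weights are uniformly continuous near it.

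Divide the time interval into $L$ equal blocks. In a block $B$, prescribe $n\int_Bx_i+o(n)$ steps of type $i$, with the total length of the word exactly $\ell m$. Allow every order within each block.

All these walks stay within $O(1/L)+o(1)$ of the shifted path after scaling. They are therefore admissible when $L$ and $n$ are large. By Stirling's formula and concavity of entropy, their number is at least
$$\exp\Big\{-n\int\sum_ix_i\log x_i-o(n)\Big\}.$$
Apply Fact 1 to the terminal coefficient, then let $n\to\infty$ and $L\to\infty$. The resulting lower bound is the expression $J$ evaluated on the shifted and truncated path, minus $O(\epsilon\log(1/\epsilon))$.

Finally, let $\epsilon\downarrow0$. The shift only increases $\log\bar v$ and $\log\bar\alpha$. The term $\log(1-\bar v)$ and the terminal term converge, by feasibility. Truncation loses at most $O(\epsilon)$, because the integrand is bounded above. The limit inferior is thus at least $J(x)$. ∎

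*Proof of Lemma 6:* Use the time change $\tau(s)=\int_u^st\,\omega(t)\,dt$, which ends at $\sigma=\ell\mu$. Take
$$x=(v,w,\beta)/s.$$
These entries sum to one. They are nonnegative, since $v$ increases from $\nu$.

By Lemma 3, the path of $x$ is $(v,\alpha)$. We have $\alpha\ge0$ and
$$\frac{\alpha(1)}{1-v(1)}=\frac{cE'(c)}{E(c)}\in(0,d).$$
So $x$ is feasible, and the infimum in $J$ is attained at $z=c$.

Using (10) and $c^{1/\ell}s=a^{1/\ell}$, the integrand of $J$ becomes
$$(1/\ell-dx_2+x_3)\log a+x_2\Big(\log\frac{1-v}\kappa-U\Big).$$
Its integral is the sum of three terms, which we evaluate using Lemma 3:
$$\begin{aligned}
\int\log a\,d\alpha&=\alpha(1)\log c-\int_u^1\beta\omega,\\
-\int U\,dv&=\nu U(u)-\int_u^1v\omega,\\
\int\log\frac{1-v}\kappa\,dv&=(1-\nu)\log\frac{1-\nu}\kappa-(1-v(1))\log E(c)-\int_u^1w\omega.
\end{aligned}$$
The terms containing $\log c$ and $\log E(c)$ cancel the terminal term of $J$. Since $\beta+v+w=s$, what remains is $Z$ as defined in (5). ∎

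## Appendix E: Proofs of Lemmas 7 and 8

*Proof of Lemma 7:* We suppress $\nu$ from the notation.

**Monotonicity.** Let $m/n\to\mu(c)$. Sample a peelable configuration with $m$ blocks, with probability proportional to its weight. For $i\in\{0,1\}$, let $L_i$ count its unprotected vertices of degree $i$.

In (9), multiplying the coefficient of $z^i$ in $E$ by $\theta>0$ inserts the factor $\theta^{L_i}$. Lemma 4 and (11) give
$$\limsup\frac1n\log\mathbb E\,\theta^{L_i}\le(1-\nu)\log\Big(1+\frac{(\theta-1)\kappa c^i}{1-\nu}\Big).$$
The right side vanishes at $\theta=1$ and has derivative $\kappa c^i$ there. By Chernoff's bound, $L_i/n\to\kappa c^i$ in probability. Hence $L_1/L_0\to c$.

The sampling law depends only on $(n,N,m)$, so $\mu(c)$ determines $c$. Thus $\mu$ is injective. It is continuous by (6), and $0<\mu(c)\le c/r$ by (4). It is therefore strictly increasing, with $\mu(0+)=0$.

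**The dominant number of edges.** Fix $c$ and put $g(\lambda)=Z(\lambda)+\mu(\lambda)\log(c/\lambda)$. Applying Lemma 4 with mean degree $\lambda$ gives
$$\limsup\frac1n\log(p(c)^mY)\le g(\lambda)+(y-\mu(\lambda))\log\frac c\lambda+\ell\Big(y\log\frac y{\mu(\lambda)}-y+\mu(\lambda)\Big). \tag{16}$$

If $y=\mu(\lambda_1)$, the left side equals $g(\lambda_1)$, by (11). The last term of (16) is locally $O((y-\mu(\lambda))^2)$. Apply (16) twice, exchanging $\lambda$ and $\lambda_1$. This shows that $g$, regarded as a function of $\mu(\lambda)$, is differentiable with derivative $\log(c/\lambda)$.

Consequently $g$ has its unique maximum $Z(c)$ at $\lambda=c$. This proves the required bound when $y$ is in the range of $\mu$. Two cases remain.

- If $y=0$, choose $\lambda<ce^{-\ell}$. The right side of (16) is then at most $g(\lambda)<Z(c)$.
- If $\sup\mu\le y\le d$, take $\lambda>c$. The last term of (16) is at most $\ell(y-\mu(\lambda))\log(d/\mu(c))$. For large $\lambda$, the right side is again at most $g(\lambda)<Z(c)$.

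**The range.** By (11) and the bound on the number of edges, $\mu\le d(1-\nu)$.

For the converse, let each unprotected vertex $i$, apart from a bounded number of initial vertices, form edges with $d$ distinct $\ell$-subsets of $[i-1]$. This gives $n^{\ell m}e^{-O(n)}$ distinct peelable hypergraphs with $m=d(n-N)-O(1)$ edges. Hence
$$Z(c)\ge d(1-\nu)\log c-O(1),$$
uniformly in $c$. Maximality of $g$ for the base parameter $1$ gives $Z(c)\le Z(1)+\mu(c)\log c$. Letting $c\to\infty$ shows that $\sup\mu=d(1-\nu)$. ∎

*Proof of Lemma 8:* Let $T(z)=\sum_{i\ge k}z^i/i!$, so that
$$\mathcal C(\nu)=\sup_{t>0}\Big\{\nu\log T(ct^\ell)-\frac{c\ell}rt^r\Big\}.$$
This is jointly continuous in $(c,\nu)$ for $\nu>0$. As $\nu\downarrow0$ it tends to zero, locally uniformly in $c$. To see this, use $\log T(z)\le z$ for the upper estimate and $t=\nu$ for the lower one. The case $N=0$ is trivial.

Counting configurations, the hypergraphs with $M\ge1$ edges have total $p$-weight at most
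$$p^M\frac{(rM)!}{M!\,r!^M}\,[z^{rM}]T(z)^N.$$
Choose $t$ with $ct^r=rM/n$, and set $z_0=ct^\ell$. Stirling's bounds give
$$p^M\frac{(rM)!}{M!\,r!^M}\le\sqrt r\;z_0^{rM}e^{-nc\ell t^r/r}, \tag{17}$$
with equality up to a bounded factor. Since $z_0^{rM}[z^{rM}]T(z)^N\le T(z_0)^N$, the weight is at most $\sqrt r\,e^{n\mathcal C(N/n)}$.

There are at most $n^r$ values of $M$. Passing from $p$ to $q$ replaces $c$ by $c/(1-p)\to c$. This proves the upper bound.

For $\nu>0$, let $t$ attain the supremum and put $z_0=ct^\ell$. Stationarity says that the law
$$\pi_i=\frac{z_0^i}{i!\,T(z_0)},\qquad i\ge k,$$
has mean $ct^r/\nu$. Take degree sequences bounded by $L$, with sum divisible by $r$, whose empirical laws tend to $\pi$ conditioned on $i\le L$.

By Fact 2, a proportion bounded away from zero of their configurations is simple. By Stirling's formula, summing $1/\prod_vD_v!$ over the rearrangements of such a sequence gives
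$$T(z_0)^Nz_0^{-rM}e^{n\delta_L+o(n)},$$
where $\delta_L\to0$. Also, $rM/n\to ct^r$ as $n\to\infty$ and then $L\to\infty$. The matching lower estimate in (17), together with $q\ge p$, gives $\liminf n^{-1}\log C(n,N)\ge\mathcal C(\nu)$. ∎
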